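# A one-lemma proof of the Sims–Warzel determinant and Pfaffian bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims and Warzel proved that, for quasi-free fermions on ℤ, decay of the two-point function implies decay of the determinantal and Pfaffian correlation functions, uniformly in the number of particles. We derive their four theorems (determinant and Pfaffian, deterministic and disordered) from one three-line consequence of Cramer's rule. The proof needs no bordered-matrix estimates and gives stronger bounds. In the disordered case the decay rates μ/4 and μ/3 both improve to the rate μ of the two-point function. Dynamical localization of spin correlations in the XY chain follows, also with rate μ.

## 1. Results

Fix a set of times $T\subseteq\mathbb R$. For $f:\mathbb N_0\to[0,\infty)$ put

$$F(r)=\sum_{a,b\ge0}f(r+a+b)=\sum_{\ell\ge0}(\ell+1)f(r+\ell).$$

All objects below may be random. The deterministic statements are the case of a one-point probability space. As in [1], suprema are taken to be measurable. Theorem numbers from [1] refer to its arXiv version.

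### Determinants

Let $\rho(s,t)$, $s,t\in T$, be operators of norm at most 1 on $\ell^2(\mathbb Z)$. For integers $x_1<\dots<x_n$ and $y_1<\dots<y_n$, and times $\mathbf s,\mathbf t\in T^n$, put

$$M(\mathbf s,\mathbf t)=\big(\langle\delta_{x_j},\rho(s_j,t_k)\delta_{y_k}\rangle\big)_{j,k=1}^n,\qquad D=\max_j|x_j-y_j|.$$

Call $(\mathbf s,\mathbf t)$ *admissible* if every minor of $M(\mathbf s,\mathbf t)$ of order $n-1$ has modulus at most 1.

**Theorem 1.** *Suppose that $\mathbb E\sup_{s,t\in T}|\langle\delta_x,\rho(s,t)\delta_y\rangle|\le f(|x-y|)$ for all $x,y\in\mathbb Z$. Then*

$$\mathbb E\sup_{(\mathbf s,\mathbf t)\text{ admissible}}|\det M(\mathbf s,\mathbf t)|\le F(D).$$

*The times are admissible in each of the following cases.*

*(i) $\|M(\mathbf s,\mathbf t)\|\le1$. This always holds if $s_1=\dots=s_n$ and $t_1=\dots=t_n$.*

*(ii) The times are arbitrary and $\rho(s,t)=U(s)^*V(t)$ with contractions $U(s),V(t)$. This includes $\rho(s,t)=e^{-isH}\varrho\,e^{itH}$ with $H$ self-adjoint and $\|\varrho\|\le1$.*

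Theorems 1.1 and 1.2 of [1] were first stated for arbitrary times and arbitrary families $\rho$. Their proof uses (i), which is not automatic; see [3, §2.1] and the correction [2] cited there. The unrestricted statement is in fact false (Section 3). Case (i) covers everything that the proof in [1] establishes. Case (ii) also covers the multi-time correlation functions that motivated [1].

### Pfaffians

Let $a_x^\pm$, $x\in\mathbb Z$, be the Majorana generators of the CAR algebra over $\ell^2(\mathbb Z)$. Given automorphisms $\tau_t$, put $a_x^\pm(t)=\tau_t(a_x^\pm)$. These operators are self-adjoint and square to 1.

Let $\omega$ be a linear functional. Following [1], the pair $(\omega,\tau)$ is *quasi-free* if every list $b_1,\dots,b_{2n}$ of such operators, with $n\ge1$ and repetitions allowed, obeys Wick's rule:

$$\omega(b_1\cdots b_{2n})=\operatorname{pf}M,\qquad M^T=-M,\qquad M_{jk}=\omega(b_jb_k)\ \text{ for } j<k. \tag{1}$$

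Neither positivity nor normalization of $\omega$ is assumed.

**Theorem 2.** *Let $(\omega,\tau)$ be quasi-free, with $|\omega(A)|\le M_0\|A\|$ for all $A$, where $M_0>0$ may be random. Suppose that*

$$\mathbb E\sup_{s,t\in T}|\omega(a_x^\#(t)a_y^\flat(s))|\le f(|x-y|)\qquad\text{for all }x,y\in\mathbb Z,\ \#,\flat\in\{\pm\}.$$

*Let $(x_1,\#_1),\dots,(x_{2n},\#_{2n})$ be distinct. Write $x_{(1)}\le\dots\le x_{(2n)}$ for the sorted positions, and put $r=\max_j\,(x_{(2j)}-x_{(2j-1)})$. Then*

$$\mathbb E\sup_{\mathbf t\in T^{2n}}\frac1{M_0}\Big|\omega\big(a_{x_1}^{\#_1}(t_1)\cdots a_{x_{2n}}^{\#_{2n}}(t_{2n})\big)\Big|\le4F(r).$$

### These statements contain the four theorems of Sims and Warzel

The deterministic theorems of [1] take $f(\ell)=Ce^{-\mu K(\ell)}$. Here $K\ge0$ is nondecreasing, $\mu>\mu_0>0$, and $I=\sum_{\ell\ge0}(\ell+1)e^{-\mu_0K(\ell)}<\infty$. Since $\mu K(r+\ell)\ge(\mu-\mu_0)K(r)+\mu_0K(\ell)$, we have

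$$F(r)\le CI\,e^{-(\mu-\mu_0)K(r)}.$$

The disordered theorems take $f(\ell)=Ce^{-\mu\ell}$. Then

$$F(r)=Cc_\mu e^{-\mu r},\qquad c_\mu=(1-e^{-\mu})^{-2}.$$

Substituting into Theorems 1 and 2 gives the last column of this table.

| Theorem of [1] | Bound in [1] | Bound here |
|---|---|---|
| 1.1, determinant | $8\max\{CI,\sqrt{CI}\}\,e^{-\frac{\mu-\mu_0}2K(D/2)}$ | $CI\,e^{-(\mu-\mu_0)K(D)}$ |
| 1.2, random determinant | $8\max\{C,\sqrt C\}\,c_\mu e^{-\mu D/4}$ | $Cc_\mu e^{-\mu D}$ |
| 1.3, Pfaffian | $M_0C'e^{-(\mu-\mu_0)K(r)}$ | $4M_0CI\,e^{-(\mu-\mu_0)K(r)}$ |
| 1.4, random Pfaffian | $C'e^{-\mu r/3}$ | $4Cc_\mu e^{-\mu r}$ |

### Earlier proofs, and what is new

Sims and Warzel use two separate arguments.

- **Determinants.** They rearrange the matrix into bordered form and split it at a midpoint. They then make two unitary changes of basis, distinguish two cases by the size of a pivot, and optimize a threshold. The result contains a square root, so the random case needs Jensen's inequality.
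- **Pfaffians.** They use another bordered form, three Laplace expansions and a row–column elimination. The resulting bound is cubic in the entries, so the random case needs Hölder's inequality.

The review [4] presents the determinant bound with its original constants. Seiringer and Warzel [5] prove a variant of the bordered-determinant estimate by the same triangularization. Aza, Bru and de Siqueira Pedra [3] expand along a single row and bound the cofactors. Their argument works in every dimension, but gives decay only in the Hausdorff distance and in a splitting width. These can stay bounded while $D$ and $r$ tend to infinity. Han and Yang [6] obtain bounds on $\mathbb Z^d$ in symmetrized distances by combinatorial arguments.

What is new here is a single short proof of all four theorems, together with the improved bounds. The idea is that deleting certain long-range entries makes the matrix singular. The determinant or Pfaffian is then an eigenvalue of a matrix that is linear in the deleted entries. The resulting bound is a plain sum of these entries, so taking expectations loses nothing.

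Two ingredients come from earlier work. Bounded cofactors are used in [1] for Pfaffians and in [3] for both cases. Inequality (3) below, with its use of the singularity of a skew-symmetric block of odd order, is Lemma 3.4 of [1]. There it is applied to the minors left after two expansions. We obtain it from the same lemma as the determinant bound and apply it to the whole matrix, which makes the bordered-Pfaffian theorem unnecessary. No result of [1]–[6] is used in our proofs.

## 2. The proof

**Lemma.** *Let $M,P,B$ be complex square matrices of the same size. Suppose that $PM=\Delta\cdot\mathrm{Id}$ for a number $\Delta$, and that $M-B$ is singular. Then $\Delta$ is an eigenvalue of $PB$, and*

$$|\Delta|\le\max_{i,j}|P_{ij}|\cdot\sum_{j,k}|B_{jk}|.$$

*Proof.* Choose $u\ne0$ with $Mu=Bu$. Then $\Delta u=PMu=PBu$. Scale $u$ so that $u_i=1=\max_k|u_k|$ for some $i$. The $i$-th coordinate reads $\Delta=\sum_{j,k}P_{ij}B_{jk}u_k$. ∎

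### Proof of Theorem 1

Choose $p$ with $|x_p-y_p|=D$. We may assume $y_p=x_p+D$; otherwise exchange the roles of rows and columns.

Let $M=M(\mathbf s,\mathbf t)$ with admissible times. Let $B$ agree with $M$ in the positions $j\le p\le k$ and vanish elsewhere. The first $p$ rows of $M-B$ are supported in the first $p-1$ columns, so $M-B$ is singular.

By Cramer's rule, the adjugate $P$ of $M$ satisfies $PM=\det M\cdot\mathrm{Id}$. Admissibility says that $|P_{ij}|\le1$. The Lemma gives

$$|\det M|\le\sum_{j\le p\le k}|M_{jk}|. \tag{2}$$

In this sum $y_k-x_j=D+a+b$, where $a=x_p-x_j\ge0$ and $b=y_k-y_p\ge0$. Each pair $(a,b)$ occurs at most once. Taking suprema over times and expectations term by term gives the bound $F(D)$.

It remains to check (i) and (ii). In both cases $M_{jk}=\langle u_j,v_k\rangle$ with vectors of norm at most 1. In (i) take $u_j=e_j$ and $v_k=Me_k$. In (ii) take $u_j=U(s_j)\delta_{x_j}$ and $v_k=V(t_k)\delta_{y_k}$. The Gram–Hadamard inequality $|\det(\langle u_j,v_k\rangle)|\le\prod_j\|u_j\|\|v_j\|$, applied to subfamilies, bounds every minor by 1. Finally, if all $s_j=s$ and all $t_k=t$, then $M$ is a submatrix of $\rho(s,t)$, so $\|M\|\le1$. ∎

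### Proof of Theorem 2

Let $M$ be skew-symmetric of order $2n$. Write $M_{\hat j\hat k}$ for $M$ with rows and columns $j,k$ removed. Cramer's rule for Pfaffians states that

$$PM=\operatorname{pf}M\cdot\mathrm{Id},\qquad\text{where }P_{jj}=0\ \text{ and }\ P_{jk}=\pm\operatorname{pf}M_{\hat j\hat k}.$$

Indeed, with the usual signs, $\sum_kP_{jk}M_{kj}$ is the expansion of $\operatorname{pf}M$ along column $j$. For $l\ne j$, the sum $\sum_kP_{jk}M_{kl}$ is the same expansion for the skew-symmetric matrix obtained by replacing the index $j$ by $l$ in both rows and columns. That matrix has two equal columns, so its Pfaffian vanishes.

Let $L$ be a set of indices of odd size. Let $B$ agree with $M$ in the positions $j\in L$, $k\notin L$ and vanish elsewhere. Then $M-B$ is block triangular. Its diagonal block on $L$ is skew-symmetric of odd order, so $M-B$ is singular. The Lemma gives

$$|\operatorname{pf}M|\le\max_{j\ne k}|\operatorname{pf}M_{\hat j\hat k}|\cdot\sum_{j\in L,\ k\notin L}|M_{jk}|. \tag{3}$$

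Now take $M$ from (1), with $b_j=a_{x_j}^{\#_j}(t_j)$. For $n\ge2$, Wick's rule shows that $\operatorname{pf}M_{\hat j\hat k}$ is the value of $\omega$ on a product of unitaries. Hence

$$\frac1{M_0}|\operatorname{pf}M|\le\sum_{j\in L,\ k\notin L}|M_{jk}|. \tag{4}$$

This also holds for $n=1$. Wick's rule for the list $b_1,b_1,b_1,b_2$ gives $\omega(b_1b_2)=\omega(1)\,\omega(b_1b_2)$, and $|\omega(1)|\le M_0$.

Choose $p$ with $x_{(2p)}-x_{(2p-1)}=r$, and put $z=x_{(2p-1)}$. Let $L$ index the first $2p-1$ points in sorted order. For $j\in L$ and $k\notin L$ we have $x_j=z-a$ and $x_k=z+r+b$ with $a,b\ge0$. Each site carries at most two of the operators, so each pair $(a,b)$ occurs at most four times. Taking suprema and expectations term by term in (4) gives the bound $4F(r)$. ∎

This completes the proof of all four bounds in the table. The remaining sections are complements.

## 3. Some condition on the times in Theorem 1 is necessary

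Take $T=\{0,1\}$ and

$$\rho(s,t)=(-1)^{st}\sum_{\ell\in\mathbb Z}|\delta_{2\ell+s}\rangle\langle\delta_{2\ell+t}|.$$

Each $\rho(s,t)$ has norm 1, and its entries vanish for $|x-y|>1$. So the decay hypothesis holds with $f(\ell)=e^{\mu}e^{-\mu\ell}$ for any $\mu>0$.

Let $x=y=(0,1,\dots,2m-1)$ and $s_j=t_j=x_j\bmod2$. Then $M$ is the direct sum of $m$ copies of

$$\begin{pmatrix}1&1\\1&-1\end{pmatrix},$$

so $|\det M|=2^m$. Thus no bound independent of $n$ holds for arbitrary families at arbitrary times. Theorem 2 needs no such restriction.

## 4. The disordered XY chain

We now prove the main application in [1], its Theorem 2.3, directly from (3). On $(\mathbb C^2)^{\otimes N}$ let

$$S=-\sum_{\xi=1}^{N-1}J_\xi\big[(1+\gamma_\xi)\sigma^1_\xi\sigma^1_{\xi+1}+(1-\gamma_\xi)\sigma^2_\xi\sigma^2_{\xi+1}\big]-\sum_{\xi=1}^N\nu_\xi\sigma^3_\xi,$$

with real random coefficients, and let $\tau_t(A)=e^{itS}Ae^{-itS}$.

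We recall the standard diagonalization [7]. The Jordan–Wigner operators

$$a_\xi^+=\sigma_1^3\cdots\sigma^3_{\xi-1}\sigma^1_\xi,\qquad a_\xi^-=-\sigma_1^3\cdots\sigma^3_{\xi-1}\sigma^2_\xi$$

are anticommuting self-adjoint unitaries, and $\sigma_\xi^3=ia_\xi^+a_\xi^-$. Label them by $p=(\xi,\#)$. Then $S=\frac12\sum_{p,q}H_{pq}a_pa_q$ for a unique purely imaginary Hermitian matrix $H$ of order $2N$.

Assume, as in [1], that $H$ almost surely has simple spectrum. The spectrum is symmetric about 0 and has $2N$ points, so it omits 0. Choose orthonormal eigenvectors with $\phi_{-\lambda}=\overline{\phi_\lambda}$, and put $\psi_\lambda=2^{-1/2}\sum_p\overline{\phi_\lambda(p)}\,a_p$. The $\psi_\lambda$ with $\lambda>0$ are fermionic annihilation operators, $\psi_{-\lambda}=\psi_\lambda^*$, and

$$S=\sum_{\lambda>0}\lambda(2\psi_\lambda^*\psi_\lambda-1),\qquad a_p(t)=\sqrt2\sum_\lambda e^{-2it\lambda}\phi_\lambda(p)\psi_\lambda. \tag{5}$$

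As in [1], the *eigenstates* are given by the $2^N$ joint eigenvectors of the occupation numbers $\psi_\lambda^*\psi_\lambda$. The Gibbs states are convex combinations of eigenstates. Both kinds of state are invariant under $\tau_t$ and obey Wick's rule [7, 8].

Let $Q(p,q)=\sup_{|g|\le1}|g(H)_{pq}|$ be the eigenfunction correlator.

**Theorem 3.** *Suppose that $\mathbb E\,Q((\xi,\#),(\eta,\flat))\le Ce^{-\mu|\xi-\eta|}$ for all labels. Then for all sites $\xi,\eta$ and all $w,w'\in\{1,2,3\}$,*

$$\mathbb E\sup_\omega\sup_{t\in\mathbb R}\big|\omega(\tau_t(\sigma_\xi^w)\sigma_\eta^{w'})-\omega(\sigma_\xi^w)\,\omega(\sigma_\eta^{w'})\big|\le8Cc_\mu e^{-\mu|\xi-\eta|},$$

*where $\omega$ ranges over all eigenstates and Gibbs states.*

*Proof.* For each such state, $\omega(\psi_\lambda\psi_{\lambda'}^*)=\delta_{\lambda\lambda'}g(\lambda)$ with $0\le g\le1$. By (5),

$$|\omega(a_p(t)a_q)|=2\big|(e^{-2itH}g(H))_{pq}\big|\le2Q(p,q). \tag{6}$$

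The parity $\Pi=\sigma_1^3\cdots\sigma_N^3$ anticommutes with every $a_p$. It therefore commutes with the occupation numbers and acts on each of their joint eigenvectors as $\pm1$. In particular, $\omega$ vanishes on odd products of Majorana operators.

We may assume $\xi\le\eta$, because $\overline{\omega(\tau_t(A)A')}=\omega(\tau_{-t}(A')A)$ for self-adjoint $A,A'$.

If exactly one of $w,w'$ is 3, both terms vanish by parity.

If $w=w'=3$, Wick's rule gives three terms, one of which cancels $\omega(\sigma_\xi^3)\omega(\sigma_\eta^3)$. Each of the other two is a product of two factors $\omega(a_\xi^\#(t)a_\eta^\flat)$. Bounding one factor by 1 and the other by (6) gives $4Ce^{-\mu|\xi-\eta|}$.

If $w,w'\in\{1,2\}$, the one-point functions vanish, so by convexity it suffices to treat eigenstates. Up to a phase, $\sigma_\xi^w$ is a product of $2\xi-1$ distinct Majorana operators at sites $\le\xi$. Likewise $\sigma_\eta^{w'}\Pi$ is a product of $2(N-\eta)+1$ distinct Majorana operators at sites $\ge\eta$. Apply (3) with $L$ indexing the first group. The sub-Pfaffians have modulus at most 1, since $\omega$ is a state. With (6) we get

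$$|\omega(\tau_t(\sigma_\xi^w)\sigma_\eta^{w'})|=|\omega(\tau_t(\sigma_\xi^w)\sigma_\eta^{w'}\Pi)|\le2\sum_{x\le\xi,\ y\ge\eta}\ \sum_{\#,\flat}Q((x,\#),(y,\flat)).$$

The right side does not depend on $t$ or $\omega$. Its expectation is at most $8Cc_\mu e^{-\mu(\eta-\xi)}$. ∎

## 5. The deterministic determinant bound in any dimension

The Lemma does not depend on the order of ℤ. Higher-dimensional bounds in symmetrized distances are the subject of [6], so we claim no priority for the next statement. We include it because its proof is equally short.

**Proposition 4.** *Let $x_1,\dots,x_n$ be distinct points of $\mathbb Z^d$, and likewise $y_1,\dots,y_n$. Put $D=\min_\pi\max_j|x_j-y_{\pi(j)}|$, where $\pi$ ranges over permutations and $|\cdot|$ is the $\ell^1$ norm. If $\|M\|\le1$ and $|M_{jk}|\le f(|x_j-y_k|)$, then*

$$|\det M|\le\sum_{z\in\mathbb Z^d,\ |z|\ge D}f(|z|).$$

*Proof.* Let $B$ agree with $M$ where $|x_j-y_k|\ge D$ and vanish elsewhere. By the definition of $D$, every term in the permutation expansion of $\det(M-B)$ is zero. By the Lemma, $\det M$ is an eigenvalue of $PB$, where $P$ is the adjugate of $M$.

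The singular values of $P$ are products of $n-1$ singular values of $M$, so $\|P\|\le1$. Hence $|\det M|\le\|B\|$. Every absolute row sum and column sum of $B$ is at most $\sum_{|z|\ge D}f(|z|)$. By the Schur test, so is $\|B\|$. ∎
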